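\documentclass{article}

\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\WOT}{\ensuremath{\mathrm{WOT}}}
\newcommand{\SOT}{\ensuremath{\mathrm{SOT}}}
\newcommand{\SOTd}{\ensuremath{\mathrm{SOT}_*}}
\newcommand{\SOTs}{\ensuremath{\mathrm{SOT}^*}}
\newenvironment{Proof}[1][Proof]{\par\noindent\underline{#1}: }{\hfill$\square$\par\medskip}

\title{Spectra and commutants of typical $L_p$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
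\maketitle

\begin{abstract}
Let $X$ be a separable infinite dimensional $L_p$-space, $1<p<\infty$. We prove that for $p\neq2$ the weak, strong and strong-star operator topologies on the contractions of $X$ have the same co-meager sets. This answers a question of Grivaux, Matheron and Menet, who had settled the case of the real spaces $\ell_3$ and $\ell_{3/2}$. It follows that in each of these topologies a typical contraction has no eigenvalue and has the closed unit disc as its continuous spectrum. For every $p$, we then identify the commutant of a strong-star typical contraction isometrically with a fixed algebra of holomorphic functions, which is $H^\infty$ for $p=2$. We also show that all non-scalar operators in this commutant have the same commutant. In particular, a strong-star typical Hilbert space contraction has a non-trivial hyperinvariant subspace, although it does not satisfy the hypothesis of Lomonosov's theorem.
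\end{abstract}

\section{Introduction}
{\let\thefootnote\relax\footnotetext{2020 \textit{Mathematics Subject Classification.} 47A10, 47A15, 47A60, 54E52.\\
\textit{Key words and phrases.} Co-meager, operator topologies, norming vectors, point spectrum, continuous spectrum, commutant, hyperinvariant subspace.}}

Baire category gives a meaning to statements about most operators on a Banach space. A set is \textit{co-meager} if its complement is a countable union of nowhere dense sets, and a property is \textit{typical} if it holds on a co-meager set. On a Hilbert space, the typical spectrum depends strongly on the topology. For the norm topology, Scherer \cite{Sch} showed that a typical operator has both eigenvalues and continuous spectrum. A typical contraction is unitary for the weak operator topology \WOT\ \cite{E}. It is a backward shift of infinite multiplicity for the strong operator topology \SOT, and it has no eigenvalue and the closed unit disc as its spectrum for the strong-star topology \SOTs\ \cite{EM}. The set $\B_1(X)$ of contractions on $X=\ell_p$ was studied from this point of view in \cite{GMM1}, \cite{GM} and \cite{GMM2}. We answer two questions left open in these papers, and we determine the commutant of a typical contraction.

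Section \ref{Section2} contains the definitions and a method for approximating contractions on $X$ by simpler operators. We work with a class of spaces that includes the Schatten classes, so the theorems below also hold for them.

Section \ref{Section3} treats \cite[Question 1.1]{GMM2}, which asks whether the dependence on the topology disappears on $\ell_p$ when $p\neq2$. The question concerns \WOT, \SOT, \SOTs\ and the topology \SOTd\ of strong convergence of the adjoints. Grivaux, Matheron and Menet showed that these four topologies fall into two pairs with the same co-meager sets, and that the pairs merge on the real spaces $\ell_3$ and $\ell_{3/2}$ \cite[Theorems 1.2 and 1.3]{GMM2}. We obtain a positive answer for all $p\neq 2$, both scalar fields and all separable $L_p$-spaces.

\begin{Theorem}\label{Main1}
Let $1<p<\infty$, $p\neq2$, and let $X$ be a real or complex separable infinite dimensional $L_p$-space. Then every non-empty \SOTs-open subset of $\B_1(X)$ contains a non-empty \WOT-open set. Consequently, all topologies between \WOT\ and \SOTs\ have the same dense sets and the same co-meager sets.
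\end{Theorem}

The Hilbert space results above show that $p=2$ has to be excluded.

Section \ref{Section4} concerns eigenvalues. An \SOT-typical contraction of $\ell_p$ has eigenvalues if $p\in\{1,2\}$ and has none if $p>2$ \cite{EM, GMM1}. The range $1<p<2$ was left open in \cite{GMM1} and again in \cite{GMM2}. It is covered by the following consequence of Theorem \ref{Main1}, in which $\D$ is the open unit disc.

\begin{Theorem}\label{Main2}
Let $X$ be as in Theorem \ref{Main1}, with complex scalars. For each of the four topologies, a typical $T\in\B_1(X)$ satisfies
\begin{equation*}
\sigma_p(T)=\sigma_p(T^*)=\emptyset\quad\text{and}\quad\sigma_c(T)=\overline{\D}.
\end{equation*}
\end{Theorem}

Section \ref{Section5} is about the commutant $\{T\}'$. It was shown in \cite{GMM1} that an \SOTs-typical Hilbert space contraction commutes with no non-zero compact operator. We describe the whole commutant, for every $p$. Let $H^\infty_X$ be the algebra of holomorphic functions $f$ on $\D$ for which
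\begin{equation*}
\|f\|_X=\sup\{\|f(S)\|;\ S\in\B(X),\ \|S\|<1\}
\end{equation*}
is finite. If $X$ is a Hilbert space, this is $H^\infty(\D)$ with its usual norm, by von Neumann's inequality.

\begin{Theorem}\label{Main3}
Let $1<p<\infty$ and let $X$ be a complex separable infinite dimensional $L_p$-space. An \SOTs-typical $T\in\B_1(X)$ has the following properties:
\begin{enumerate}[(i)]
\item the polynomial calculus of $T$ extends to an isometric algebra isomorphism from $H^\infty_X$ onto $\{T\}'$,
\item $\{R\}'=\{T\}'$ for every non-scalar $R\in\{T\}'$,
\item $\{T\}'$ contains no non-zero compact operator.
\end{enumerate}
If $p\neq2$, the same holds for \WOT, \SOT\ and \SOTd.
\end{Theorem}

The proof also shows that every invariant subspace of such a $T$ is hyperinvariant. We deduce that an \SOTs-typical Hilbert space contraction has a non-trivial hyperinvariant subspace. Thus operators without one, which have been constructed in the recent preprint \cite{OAI}, form a meager set of contractions.

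\section{Definitions}
\label{Section2}

We always assume $1<p<\infty$ and write $p'=p/(p-1)$. The scalars may be real or complex in this section and the next. We denote by $\B(X)$ the bounded operators on a Banach space $X$, by $\B_1(X)$ its closed unit ball, and by $T^*$ the Banach space adjoint of $T$. A contraction is \textit{strict} if its norm is less than $1$. For complex $X$, the \textit{point spectrum} $\sigma_p(T)$ is the set of eigenvalues, and the \textit{continuous spectrum} is
\begin{equation*}
\sigma_c(T)=\sigma(T)\setminus(\sigma_p(T)\cup\sigma_p(T^*)).
\end{equation*}
If $\lambda\in\sigma_c(T)$, then $T-\lambda$ has dense range and is not invertible, so it is not bounded below.

A net $(T_i)$ converges to $T$ in \WOT\ if $T_ix\to Tx$ weakly for all $x\in X$, and in \SOT\ if this holds in norm. It converges in \SOTd\ if $T_i^*\to T^*$ in \SOT, and in \SOTs\ if it converges in both \SOT\ and \SOTd. Open sets are always understood relative to $\B_1(X)$. We will use the following standard facts throughout.

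\begin{Lemma}\label{Basic}
Let $X$ be separable and reflexive.
\begin{enumerate}[(i)]
\item $\B_1(X)$ is compact and metrizable in \WOT, and Polish in \SOT\ and \SOTs. For \SOTs, the strict contractions are dense and multiplication is continuous.
\item If $T_n\to T$ in \SOTs\ and $R_n\to R$ in \WOT\ within $\B_1(X)$, then $T_nR_n\to TR$ and $R_nT_n\to RT$ in \WOT.
\end{enumerate}
\end{Lemma}

\begin{Proof}
For the first statement of $(i)$ see \cite[Section 1]{GMM2}. The rest follows from the triangle inequality and the uniform bound on the norms.
\end{Proof}

For a sum $E\oplus_pZ$ we write $Jx=(x,0)$ and $Q(x,z)=x$. We call $X$ \textit{$p$-admissible} if $X$ and $X^*$ are uniformly convex and there are non-zero finite rank projections $P_n$ on $X$, with ranges $E_n$, such that $P_n\to id_X$ in \SOTs\ and the following holds. For each $n\geq1$ there are contractions $V_n:E_n\oplus_p\ell_p(E_n)\to X$ and $W_n:X\to E_n\oplus_p\ell_p(E_n)$ with
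\begin{equation}\label{VW}
W_nV_n=id,\qquad V_nJx=x\quad(x\in E_n),\qquad QW_n=P_n.
\end{equation}
Then $V_n$ is an isometry, $\|P_n\|=1$, and $X$ is separable, reflexive and infinite dimensional. For $T\in\B(X)$ we put $T^{(n)}=P_nT|_{E_n}\in\B(E_n)$.

\begin{Example}\label{Examples}
Every separable infinite dimensional $L_p$-space is $p$-admissible. For $\ell_p$, let $P_n$ be the projection onto the first $n$ coordinates, and group the other coordinates into blocks of length $n$. For $L_p[0,1]$, let $P_n$ average over each interval $[k2^{-n},(k+1)2^{-n})$, $1\le k<2^n$, and put $P_nf=0$ on $[0,2^{-n})$. Divide this remaining interval into infinitely many subintervals of positive length. The conditional expectation for the resulting partition of $[0,1)$ has a range isometric to $E_n\oplus_p\ell_p\cong E_n\oplus_p\ell_p(E_n)$. We take this expectation as $W_n$ and the inclusion of its range as $V_n$. Up to isometry, the only other cases are $L_p[0,1]\oplus_p\ell_p^k$ and $L_p[0,1]\oplus_p\ell_p$ (see \cite{La}), where the two constructions are combined.

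The Schatten class $S_p$ is $p$-admissible as well. Here $P_n$ is the compression to the upper left $n\times n$ corner, $W_n$ keeps the consecutive diagonal $n\times n$ blocks, and $V_n$ is the inclusion of the block diagonal matrices. Uniform convexity is proved in \cite{McC}.
\end{Example}

\begin{Lemma}\label{Dual}
If $X$ is $p$-admissible, then $X^*$ is $p'$-admissible.
\end{Lemma}

\begin{Proof}
The map $\varphi\mapsto\varphi\circ P_n$ identifies $E_n^*$ isometrically with the range of $P_n^*$. Taking adjoints in \eqref{VW} shows that $P_n^*,W_n^*,V_n^*$ can be used in place of $P_n,V_n,W_n$.
\end{Proof}

We call $Y_n=E_n\oplus_pZ_n$ a \textit{model space} if $Z_n$ is isometric to the range of a contractive projection on $\ell_p(E_n)$. By the Hahn--Banach theorem, $Z_n$ may be $\ell_p^k$ or $\ell_p^k(E_n)\oplus_p\ell_p$. The space $\ell_p(E_n)$ is itself a model space, with its first coordinate as the summand $E_n$. Composing with the inclusion of $Z_n$ and the projection onto it, we get contractions $V_n:Y_n\to X$ and $W_n:X\to Y_n$ that still satisfy \eqref{VW}. For $B\in\B(Y_n)$ we define
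\begin{equation*}
\widehat B=V_nBW_n\in\B(X).
\end{equation*}
Then $\|\widehat B\|=\|B\|$, and for all $R\in\B(X)$ we have
\begin{equation}\label{Inter}
\widehat BV_n=V_nB,\qquad W_n\widehat B=BW_n,\qquad Q(W_nRV_n)J=R^{(n)}.
\end{equation}
In particular, $W_nRV_n$ commutes with $B$ whenever $R$ commutes with $\widehat B$. All our density arguments use the next lemma.

\begin{Lemma}\label{Approx}
Let $T\in\B_1(X)$ and let $B_n$ be contractions on model spaces $E_n\oplus_pZ_n$. If $\|B_n-T^{(n)}\oplus D_n\|\to0$ for some $D_n\in\B(Z_n)$, then $\widehat B_n\to T$ in \SOTs.
\end{Lemma}

\begin{Proof}
By \eqref{VW} and \eqref{Inter} we have $\widehat B_nP_n=V_nB_nJP_n$ and $P_n\widehat B_n=QB_nW_n$. Hence
\begin{equation*}
\|\widehat B_nP_n-P_nTP_n\|\to0\quad\text{and}\quad\|P_n\widehat B_n-P_nTP_n\|\to0.
\end{equation*}
Now $P_n\to id_X$ and $P_nTP_n\to T$ in \SOTs. So the first limit gives $\widehat B_n\to T$ in \SOT, and the second gives $\widehat B_n^*\to T^*$ in \SOT.
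\end{Proof}

\section{Independence of the topology}
\label{Section3}

A \WOT-neighborhood prescribes only finitely many matrix entries of a contraction. We have to find a choice of entries which, together with the bound on the norm, almost determines entire columns and rows. By Example \ref{Examples}, the following result contains Theorem \ref{Main1}.

\begin{Theorem}\label{Similar}
Let $p\neq2$ and let $X$ be $p$-admissible. Then every non-empty \SOTs-open subset of $\B_1(X)$ contains a non-empty \WOT-open set. All topologies between \WOT\ and \SOTs\ have the same dense sets and the same co-meager sets.
\end{Theorem}

We call $z$ a \textit{norming vector} of a contraction $B$ if $\|Bz\|=\|z\|$. As in \cite[Section 2]{GMM2}, we use that weak convergence improves to norm convergence on norming vectors. The difficulty is to produce enough of them by a small perturbation. The main step is the next lemma. It gives a contraction $\ell_p^4\to\ell_p^3$ that almost annihilates a basis vector, although this vector is an average of norming vectors.

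\begin{Lemma}\label{Gadget}
Let $p\neq2$ and $\epsilon>0$. There are $G\in\B(\ell_p^3)$ and $u,s_1,\dots,s_6\in\ell_p^3$ such that
\begin{enumerate}[(i)]
\item $\|u\|<\epsilon$ and $s_1+\dots+s_6=0$,
\item $\|G\xi+tu\|^p\le\|\xi\|^p+|t|^p$ for all $\xi\in\ell_p^3$ and all scalars $t$,
\item $\|Gs_k+u\|^p=\|s_k\|^p+1$ for $k=1,\dots,6$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Put
\begin{equation*}
C\xi=(\xi_2-\xi_3,\ \xi_3-\xi_1,\ \xi_1-\xi_2),\qquad w=(1,1,1),
\end{equation*}
and let $c$ be the norm of $C$ on $\ell_p^3$. For a permutation $\gamma$ of $\{1,2,3\}$, let $\Pi_\gamma$ be its permutation matrix and $U_\gamma=\operatorname{sgn}(\gamma)\Pi_\gamma$. A direct computation gives
\begin{equation}\label{Sym}
CU_\gamma=\Pi_\gamma C,\qquad\Pi_\gamma w=w,\qquad\sum_\gamma U_\gamma=0.
\end{equation}
We claim that
\begin{equation}\label{Infinite}
\sup_{\xi\in\ell_p^3}\left(\|c^{-1}C\xi+w\|^p-\|\xi\|^p\right)=\infty.
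\end{equation}

The real and the complex norm of $C$ agree, because $C$ is a real matrix and $|\zeta|^p$ is a constant multiple of $\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}\zeta)|^p\,d\theta$. So there is a real $\xi\neq0$ such that $v=c^{-1}C\xi$ satisfies $\|v\|=\|\xi\|$. Suppose that \eqref{Infinite} fails. Then
\begin{equation*}
g(r)=\|rv+w\|^p-\|rv\|^p
\end{equation*}
is bounded above on $\mathbb{R}$. With $a=\sum_i|v_i|^{p-1}\operatorname{sgn}(v_i)$, we have $g(r)=|r|^pr^{-1}(pa+o(1))$ for $r\to\pm\infty$. Since $p>1$, this forces $a=0$. Moreover $v_1+v_2+v_3=0$, so up to sign and order $v=(\alpha,\beta,-\alpha-\beta)$ with $\alpha,\beta\ge0$. The equation $a=0$ becomes
\begin{equation*}
\alpha^{p-1}+\beta^{p-1}=(\alpha+\beta)^{p-1},
\end{equation*}
and $p\neq2$ implies $\alpha\beta=0$. By \eqref{Sym} and scaling we may thus assume $v=(1,-1,0)$.

If $p>2$, then $g(r)=(r+1)^p+(r-1)^p+1-2r^p\to\infty$ for $r\to\infty$, a contradiction.

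Let $p<2$. The transpose of $C$ is $-C$, so $C$ also has norm $c$ on $\ell_{p'}^3$. From
\begin{equation*}
2c=\langle v,C\xi\rangle=-\langle Cv,\xi\rangle\le2^{1/p}\|Cv\|_{p'}
\end{equation*}
we get $\|Cv\|_{p'}\ge c\|v\|_{p'}$. Hence the function
\begin{equation*}
t\mapsto\frac{\|C(1,-1,t)\|_{p'}^{p'}}{\|(1,-1,t)\|_{p'}^{p'}}=\frac{(1+t)^{p'}+(1-t)^{p'}+2^{p'}}{2+|t|^{p'}},\qquad-1<t<1,
\end{equation*}
has a maximum at $0$. But the numerator equals $2+2^{p'}+p'(p'-1)t^2+o(t^2)$, and the denominator equals $2+o(t^2)$ because $p'>2$. This contradiction proves \eqref{Infinite}.

For $0<\lambda<1/c$ the function $\xi\mapsto\|\lambda C\xi+w\|^p-\|\xi\|^p$ tends to $-\infty$ at infinity, so it has a maximum $M(\lambda)$. By \eqref{Infinite} we can fix $\lambda$ with $M(\lambda)>3\epsilon^{-p}$. Put $G=\lambda C$ and $u=M(\lambda)^{-1/p}w$. Then $\|u\|<\epsilon$ and
\begin{equation*}
\max_{\xi\in\ell_p^3}\left(\|G\xi+u\|^p-\|\xi\|^p\right)=1,
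\end{equation*}
which gives $(ii)$ by homogeneity. If this maximum is attained at $s$, then by \eqref{Sym} it is attained at the six vectors $U_\gamma s$, and their sum is $0$.
\end{Proof}

The second lemma supplies the functionals to which we will apply this construction.

\begin{Lemma}\label{John}
Let $A$ be a strict contraction on a normed space $E$ of dimension $1\le d<\infty$. There is a linear map $\Phi:E\to\ell_p^d$ such that
\begin{equation}\label{Contact}
\|Ax\|^p+\|\Phi x\|^p\le\|x\|^p\qquad(x\in E),
\end{equation}
and the vectors for which equality holds span $E$.
\end{Lemma}

\begin{Proof}
The set $K=\{x\in E;\ \|x\|^p-\|Ax\|^p=1\}$ is compact and meets every ray from the origin. So \eqref{Contact} says that $\|\Phi x\|\le1$ on $K$. The maps with this property form a compact set that contains invertible maps. Fix a basis of $E$ and choose $\Phi$ in this set with $|\det\Phi|$ maximal.

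Suppose that a functional $\psi\neq0$ vanishes on $\{x\in K;\ \|\Phi x\|=1\}$. Take $y$ with $\psi(y)=1$ and define
\begin{equation*}
\Phi_tx=\Phi(x+t\psi(x)y),\qquad t>0.
\end{equation*}
Then $\det\Phi_t=(1+t)\det\Phi$. On the compact set
\begin{equation*}
K_1=\{x\in K;\ |\psi(x)|\,\|\Phi y\|\ge1/(2d)\}
\end{equation*}
we have $\|\Phi x\|<1$, so $\|\Phi_tx\|\le1$ on $K_1$ for small $t$. On $K\setminus K_1$ we have $\|\Phi_tx\|\le1+t/(2d)$. Therefore $(1+t/(2d))^{-1}\Phi_t$ satisfies \eqref{Contact}, and maximality yields
\begin{equation*}
1+t\le\left(1+\frac{t}{2d}\right)^d=1+\frac t2+O(t^2).
\end{equation*}
This is false for small $t>0$.
\end{Proof}

\begin{Lemma}\label{Norming}
Let $p\neq2$ and $\epsilon>0$, and let $A,E,d$ be as in Lemma \ref{John}. There are a contraction $B$ on $E\oplus_p\ell_p^{3d}$ and $D\in\B(\ell_p^{3d})$ such that
\begin{enumerate}[(i)]
\item $\|B-A\oplus D\|<\epsilon$,
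\item $J(E)$ is contained in the linear span of the norming vectors of $B$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Take $G,u,s_k$ from Lemma \ref{Gadget} and $\Phi=(\varphi_1,\dots,\varphi_d)$ from Lemma \ref{John}. For $x\in E$ and $y_1,\dots,y_d\in\ell_p^3$ define
\begin{equation*}
B(x,y_1,\dots,y_d)=(Ax,\ Gy_1+\varphi_1(x)u,\ \dots,\ Gy_d+\varphi_d(x)u).
\end{equation*}
Then
\begin{equation*}
\|B(x,y_1,\dots,y_d)\|^p\le\|Ax\|^p+\|\Phi x\|^p+\sum_j\|y_j\|^p\le\|x\|^p+\sum_j\|y_j\|^p,
\end{equation*}
so $B$ is a contraction. With $D=G\oplus\dots\oplus G$ we get $\|B-A\oplus D\|=\|u\|\,\|\Phi\|<\epsilon$. If $x$ gives equality in \eqref{Contact}, then both inequalities above are equalities for the vectors
\begin{equation*}
z_k=(x,\varphi_1(x)s_k,\dots,\varphi_d(x)s_k),\qquad k=1,\dots,6.
\end{equation*}
Their average is $Jx$. Since these $x$ span $E$, we obtain $(ii)$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{Similar}]
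Let $T$ be a strict contraction on $X$. Apply Lemma \ref{Norming} to $T^{(n)}$ and $\epsilon=1/n$, call the resulting operator $B_n$, and put $T_n=\widehat B_n$. By Lemma \ref{Approx}, $T_n\to T$ in \SOTs. The isometry $V_n$ maps norming vectors of $B_n$ to norming vectors of $T_n$, so the span of the latter contains $E_n$.

Fix $n$ and let $S_k\to T_n$ in $(\B_1(X),\WOT)$. If $z$ is norming for $T_n$, then $S_kz\to T_nz$ weakly and $\|S_kz\|\le\|T_nz\|$. Uniform convexity gives $S_kz\to T_nz$ in norm. Hence for each $x\in E_n$ the map $S\mapsto Sx$ is \WOT-norm continuous at $T_n$.

We claim that every \SOT-neighborhood $\U_1$ of $T$ is a \WOT-neighborhood of $T_n$ for large $n$. We may assume that $\U_1$ is defined by finitely many conditions $\|(S-T)x_i\|<\delta$. For $S\in\B_1(X)$,
\begin{equation*}
\|(S-T)x_i\|\le\|(S-T_n)P_nx_i\|+2\|x_i-P_nx_i\|+\|(T_n-T)x_i\|.
\end{equation*}
For large $n$ the last two terms have a sum less than $\delta/2$, and the first term is less than $\delta/2$ on a \WOT-neighborhood of $T_n$. This proves the claim.

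If in addition $\U_2$ is an \SOTd-open set containing $T$, then $T_n\in\U_2$ for large $n$, so $\U_1\cap\U_2$ is an \SOTd-neighborhood of $T_n$. The strict contractions are \SOTs-dense. We have therefore shown:
\begin{enumerate}[(a)]
\item every non-empty \SOT-open set contains a non-empty \WOT-open set,
\item every non-empty \SOTs-open set contains a non-empty \SOTd-open set.
\end{enumerate}
By Lemma \ref{Dual}, statement (b) also holds for $X^*$. The bijection $T\mapsto T^*$ from $\B_1(X)$ onto $\B_1(X^*)$ preserves \SOTs\ and interchanges \SOT\ and \SOTd. So every non-empty \SOTs-open subset of $\B_1(X)$ contains a non-empty \SOT-open set. Together with (a), this is the first assertion.

It follows that the sets with non-empty interior are the same for all topologies between \WOT\ and \SOTs. A set is dense if and only if it meets each of these sets. It is nowhere dense if and only if each of these sets contains another one that is disjoint from it. This gives the second assertion (compare \cite[Lemma 2.1]{GMM2}).
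\end{Proof}

Maximizing a determinant to obtain contact points, as in Lemma \ref{John}, is a classical method that goes back to John's work on extremal ellipsoids \cite{J}. The assumption $p\neq2$ enters only through Lemma \ref{Gadget}. That lemma fails for $p=2$, where the norming vectors of a contraction form a linear space.

\section{Empty point spectrum}
\label{Section4}

From now on the scalars are complex. By Theorem \ref{Similar} it suffices to compute the typical spectrum for \SOTs. For $X=\ell_p$ and this topology the answer is known, see \cite{EM}, \cite{GMM0}, \cite{GMM1} and \cite[Section 3]{GM}. We adapt the argument to $p$-admissible spaces, which proves Theorem \ref{Main2}.

\begin{Theorem}\label{Spectrum}
Let $X$ be $p$-admissible. The set
\begin{equation*}
\{T\in\B_1(X);\ \sigma_p(T)=\sigma_p(T^*)=\emptyset,\ \sigma_c(T)=\overline{\D}\}
\end{equation*}
is co-meager for \SOTs. If $p\neq2$, it is also co-meager for \WOT, \SOT\ and \SOTd.
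\end{Theorem}

\begin{Proof}
We work in \SOTs. For $\varphi\in X^*$, let $\mathcal{E}_\varphi$ be the set of contractions that have an eigenvector $x$ with $\|x\|\le1$ and $|\varphi(x)|\ge1$. If $T_k\to T$ in \SOTs\ and $x_k\to x$ weakly, then $T_kx_k\to Tx$ weakly. Since $\overline\D$ is compact and the unit ball of $X$ is weakly sequentially compact, $\mathcal{E}_\varphi$ is closed.

Let $T$ be a strict contraction. Put $\eta_n=(1-\|T\|)/n$ and define a contraction on $\ell_p(E_n)$ by
\begin{equation*}
B_n(y_0,y_1,y_2,\dots)=(T^{(n)}y_0,\ T^{(n)}y_1+\eta_ny_0,\ T^{(n)}y_2+\eta_ny_1,\ \dots).
\end{equation*}
If $B_ny=\lambda y$, then $(T^{(n)}-\lambda+\eta_nz)\sum_kz^ky_k=0$ for all $z\in\D$. The operator in parentheses is invertible for all but finitely many $z$, so $y=0$. By \eqref{Inter}, every eigenvector $x$ of $\widehat B_n$ thus satisfies $W_nx=0$. Hence $P_nx=0$ and
\begin{equation*}
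|\varphi(x)|\le\|\varphi-P_n^*\varphi\|\,\|x\|.
\end{equation*}
So $\widehat B_n\notin\mathcal{E}_\varphi$ for large $n$, while $\widehat B_n\to T$ by Lemma \ref{Approx}. This shows that $\mathcal{E}_\varphi$ is nowhere dense. Letting $\varphi$ run through a countable dense subset of $X^*$, we see that $\sigma_p(T)=\emptyset$ is typical. By Lemma \ref{Dual}, so is $\sigma_p(T^*)=\emptyset$.

For fixed $\lambda\in\overline\D$, the contractions $T$ with $\inf_{\|x\|=1}\|(T-\lambda)x\|=0$ form a $G_\delta$-set. It is dense by Lemma \ref{Approx}, applied to $T^{(n)}\oplus\lambda$ on $E_n\oplus_p\mathbb{C}$. Taking a countable dense set of $\lambda$, we find that $\sigma(T)=\overline\D$ is typical. This proves the first assertion, and the second follows from Theorem \ref{Similar}.
\end{Proof}

Other \SOTs-typical properties on $\ell_p$, $p\neq2$, carry over to the four topologies in the same way. Examples are the local spectral properties in \cite{GM} and, after scaling the ball, the dynamical properties in \cite{LL}.

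\section{The commutant of a typical contraction}
\label{Section5}

In finite dimensions a typical operator has \textit{simple spectrum}, meaning that all roots of its characteristic polynomial are simple. It then commutes only with polynomials in itself. The next result is an infinite dimensional counterpart and contains Theorem \ref{Main3}. Throughout this section $X$ is $p$-admissible, $p=2$ is allowed, and $\B_1(X)$ carries \SOTs\ unless another topology is named.

\begin{Theorem}\label{Commutant}
A typical $T\in\B_1(X)$ has the following properties:
\begin{enumerate}[(i)]
\item the polynomial calculus extends to an isometric algebra isomorphism $f\mapsto f(T)$ from $H^\infty_X$ onto $\{T\}'$, and each $f(T)$ is the \SOTs-limit of a sequence of polynomials in $T$,
\item $\{R\}'=\{T\}'$ for every non-scalar $R\in\{T\}'$,
\item $\{T\}'$ contains no non-zero compact operator.
\end{enumerate}
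If $p\neq2$, the same holds for \WOT, \SOT\ and \SOTd.
\end{Theorem}

We first construct the functional calculus, then show that it is onto, and finally prove $(ii)$. Cauchy's estimates and dominated convergence give the following fact, which we use several times.
\begin{itemize}
\item[(C)] If holomorphic functions $f_n$ converge to $f$ locally uniformly on $\D$, and $S_n\to S$ in \SOT\ with $\sup_n\|S_n\|<1$, then $f_n(S_n)\to f(S)$ in \SOT.
\end{itemize}

Let $\F$ be the closed unit ball of $H^\infty_X$ with the topology of locally uniform convergence, and let $\F_0$ be the set of polynomials in $\F$. Scalar operators show that $\|f\|_\infty\le\|f\|_X$. So the Taylor coefficients of any $f\in\F$ have modulus at most $1$, and $\F$ is compact and metrizable by Montel's theorem and (C). The Fej\'er means of $f\in\F$ are averages of rotations of $f$ and therefore belong to $\F_0$. Hence $\F_0$ is dense in $\F$.

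For a polynomial $q$ we have $\|q(T)\|\le\|q\|_X$ for all $T\in\B_1(X)$. The same bound holds for every contraction $B$ on a model space, because $q(B)=W_nq(\widehat B)V_n$.

On a Hilbert space, multiplication by $z^m$ is isometric for $\|\cdot\|_X$. In general we have the following substitute.

\begin{Lemma}\label{Division}
For every polynomial $g$ and every $m\ge1$,
\begin{equation*}
\|g\|_X\le3(m+1)\|z^mg\|_X.
\end{equation*}
\end{Lemma}

\begin{Proof}
Since $g(T^{(n)})P_n\to g(T)$ in \SOT\ for $T\in\B_1(X)$, it suffices to bound $\|g(A)\|$ for a contraction $A$ on $E_n$. Let $g$ have degree at most $N$, and put $L=m+N+1$ and $\theta=1/(m+1)$. Give $\Omega=\{0,1\}^{\mathbb{Z}/L\mathbb{Z}}$ the product probability measure $\mu$ for which each coordinate equals $1$ with probability $\theta$. The shift $(\alpha\omega)_i=\omega_{i+1}$ preserves $\mu$. Define
\begin{equation*}
h(\omega)=\min\left(\{i\in\{0,\dots,m-1\};\ \omega_i=1\}\cup\{m\}\right).
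\end{equation*}
Then $h(\alpha\omega)\ge h(\omega)-1$. Therefore
\begin{equation*}
(B\xi)(\omega)=A^{1+h(\alpha\omega)-h(\omega)}\xi(\alpha\omega)
\end{equation*}
defines a contraction on $L_p(\mu;E_n)$. This space is isometric to the model space $\ell_p^{|\Omega|}(E_n)$. The powers of $B$ are given by
\begin{equation*}
(B^j\xi)(\omega)=A^{j+h(\alpha^j\omega)-h(\omega)}\xi(\alpha^j\omega).
\end{equation*}

Let $x\in E_n$, $\xi(\omega)=\omega_0x$ and $\Omega_0=\{\omega;\ \omega_0=\dots=\omega_{m-1}=0\}$. We have $h=m$ on $\Omega_0$, and $h(\alpha^j\omega)=0$ whenever $\omega_j=1$. Hence
\begin{equation*}
(B^{m+k}\xi)(\omega)=\omega_{m+k}A^kx\qquad(\omega\in\Omega_0,\ 0\le k\le N).
\end{equation*}
For these $k$ the coordinate $\omega_{m+k}$ is independent of $\Omega_0$, so
\begin{equation*}
\int_{\Omega_0}B^mg(B)\xi\,d\mu=\theta(1-\theta)^mg(A)x.
\end{equation*}
The left side has norm at most $\|z^mg\|_X\|x\|$, and $(1-\theta)^m=(1+1/m)^{-m}>1/3$.
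\end{Proof}

\begin{Lemma}\label{Calculus}
There is a $G_\delta$-set $\G\subset\B_1(X)$ that contains all strict contractions and has the following property. The map $(q,T)\mapsto q(T)$ on $\F_0\times\G$ extends to a continuous map $(f,T)\mapsto f(T)$ from $\F\times\G$ to $\B_1(X)$. For $f=\sum_ka_kz^k\in\F$, $T\in\G$, $x\in X$ and $m\ge1$,
\begin{equation}\label{Tail}
\Big\|f(T)x-\sum_{k<m}a_kT^kx\Big\|\le3(m+1)^2\|T^mx\|.
\end{equation}
\end{Lemma}

\begin{Proof}
First let $f\in\F_0$ and write $f=\sum_{k<m}a_kz^k+z^mg$. Then $\|z^mg\|_X\le m+1$, so $\|g\|_X\le3(m+1)^2$ by Lemma \ref{Division}. This proves \eqref{Tail} for $f\in\F_0$ and every contraction $T$, together with the same inequality for $T^*$ on $X^*$.

Choose dense sequences $(x_i)$ in $X$ and $(\varphi_i)$ in $X^*$. Let $\G$ consist of the contractions $T$ with
\begin{equation*}
\inf_{m\ge1}(m+1)^2\|T^mx_i\|=\inf_{m\ge1}(m+1)^2\|T^{*m}\varphi_i\|=0\quad\text{for all }i.
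\end{equation*}
This is a $G_\delta$-set containing the strict contractions. Let $T\in\G$ and let $q_j\in\F_0$ converge to $f\in\F$. The Taylor coefficients converge, so \eqref{Tail} gives
\begin{equation*}
\limsup_{j,l\to\infty}\|q_j(T)x_i-q_l(T)x_i\|\le6\inf_{m\ge1}(m+1)^2\|T^mx_i\|=0,
\end{equation*}
and likewise for the adjoints. Thus the contractions $q_j(T)$ have an \SOTs-limit $f(T)$. Interlacing two sequences shows that it does not depend on the choice of $(q_j)$. Inequality \eqref{Tail} and its adjoint version pass to the limit.

Finally, if $(f_j,T_j)\to(f,T)$ in $\F\times\G$, then \eqref{Tail} yields
\begin{equation*}
\limsup_{j\to\infty}\|f_j(T_j)x_i-f(T)x_i\|\le6\inf_{m\ge1}(m+1)^2\|T^mx_i\|=0.
\end{equation*}
The adjoints are treated in the same way, and continuity follows.
\end{Proof}

For strict contractions this is the usual $f(T)$, by (C). For $T\in\G$ we extend the definition to $H^\infty_X$ by scaling. Then $q_j(T)\to f(T)$ whenever polynomials $q_j$ converge to $f$ locally uniformly and $\sup_j\|q_j\|_X<\infty$. So $f\mapsto f(T)$ is a contractive unital homomorphism, and $f(T)$ commutes with every element of $\{T\}'$.

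To prove that this homomorphism is typically onto $\{T\}'$, we need operators whose commutant we can control. Let $\Lambda$ be the backward shift on $\ell_p=\ell_p(\mathbb{N}_0)$.

\begin{Lemma}\label{Shift}
Let $A$ be a strict contraction with simple spectrum on a finite dimensional space $F$, and let $\epsilon>0$. There is a contraction $B$ on $F\oplus_p\ell_p$ with $\|B-A\oplus\Lambda\|<\epsilon$ and the following property. For every $R\in\{B\}'$ there is $f\in H^\infty(\D)$ with $\|f\|_\infty\le\|R\|$ and
\begin{equation*}
R(x,0)=(f(A)x,0)\qquad(x\in F).
\end{equation*}
\end{Lemma}

\begin{Proof}
Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$. Choose corresponding eigenvectors $v_j$ so small that $v=\sum_jv_j$ has norm less than $\min\{\epsilon,1-\|A\|\}$, and put
\begin{equation*}
B(x,s)=(Ax+s_0v,\ \Lambda s).
\end{equation*}
Then $\|B-A\oplus\Lambda\|<\epsilon$, and $B$ is a contraction since $\|Ax+s_0v\|\le\max\{\|x\|,|s_0|\}$.

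Let $\lambda\in\D$. The equation $B(x,s)=\lambda(x,s)$ says that $s=s_0(1,\lambda,\lambda^2,\dots)$ and $(\lambda-A)x=s_0v$. If $\lambda=\lambda_j$, comparing the coefficients of $v_j$ gives $s_0=0$. So in all cases $\ker(B-\lambda)$ is one-dimensional. With $\chi(\lambda)=\prod_j(\lambda-\lambda_j)$, it is spanned by
\begin{equation*}
k(\lambda)=\Big(\sum_{j=1}^d\frac{\chi(\lambda)}{\lambda-\lambda_j}\,v_j,\ \ \chi(\lambda)(1,\lambda,\lambda^2,\dots)\Big).
\end{equation*}
The function $k$ is holomorphic on $\D$ and has no zeros, since $k(\lambda_j)=(\chi'(\lambda_j)v_j,0)\neq0$.

If $R$ commutes with $B$, then $Rk(\lambda)=f(\lambda)k(\lambda)$ for scalars $f(\lambda)$ with $|f(\lambda)|\le\|R\|$. Locally $f=\psi(Rk)/\psi(k)$ for a suitable functional $\psi$, so $f$ is holomorphic. Taking $\lambda=\lambda_j$ gives $R(v_j,0)=(f(\lambda_j)v_j,0)$, as required.
\end{Proof}

This lemma bounds only $\|f\|_\infty$. To get a bound for $\|f\|_X$, we will include more and more test operators as direct summands of $A$. Fix a metric $\rho$ for \WOT\ on $\B_1(X)$.

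\begin{Lemma}\label{Onto}
A typical $T\in\B_1(X)$ belongs to $\G$ and satisfies
\begin{equation*}
\{T\}'\cap\B_1(X)=\{f(T);\ f\in\F\}.
\end{equation*}
\end{Lemma}

\begin{Proof}
For $\delta>0$, let $\mathcal{N}_\delta$ be the set of $T\in\B_1(X)$ for which there is $R\in\B_1(X)$ with
\begin{equation}\label{Bad1}
RT=TR\quad\text{and}\quad\rho(R,q(T))\ge\delta\ \text{ for all }q\in\F_0.
\end{equation}
By Lemma \ref{Basic}, condition \eqref{Bad1} is closed in $(T,R)$ for $\SOTs\times\WOT$. Since $\B_1(X)$ is \WOT-compact, $\mathcal{N}_\delta$ is closed. Suppose that its interior is non-empty. Then the interior contains a strict contraction $T$.

Choose strict contractions $C_0=T,C_1,C_2,\dots$ on $X$ that include an \SOT-dense subset of $r\B_1(X)$ for every rational $r\in(0,1)$. By (C), every holomorphic $f$ on $\D$ satisfies
\begin{equation}\label{Test}
\|f\|_X=\sup_i\|f(C_i)\|.
\end{equation}
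For $0\le i\le n$ choose $A_{n,i}\in\B(E_n)$ with $\|A_{n,i}-C_i^{(n)}\|\le(1-\|C_i\|)/(2n)$, in such a way that the strict contraction $A_{n,0}\oplus\dots\oplus A_{n,n}$ on $\ell_p^{n+1}(E_n)$ has simple spectrum. Apply Lemma \ref{Shift} to it with $\epsilon=1/n$. We obtain a contraction $B_n$ on the model space $E_n\oplus_p(\ell_p^n(E_n)\oplus_p\ell_p)$, and $T_n=\widehat B_n\to T$ by Lemma \ref{Approx}.

For large $n$ we have $T_n\in\mathcal{N}_\delta$. Let $R_n$ be a corresponding contraction as in \eqref{Bad1}. The contraction $W_nR_nV_n$ commutes with $B_n$. So Lemma \ref{Shift} and \eqref{Inter} give $f_n\in H^\infty(\D)$ with
\begin{equation*}
\|f_n\|_\infty\le1,\qquad\|f_n(A_{n,i})\|\le1\quad(0\le i\le n),\qquad P_nR_nP_n=f_n(A_{n,0})P_n.
\end{equation*}
Pass to a subsequence along which $f_n\to f$ locally uniformly and $R_n\to R$ in \WOT. For fixed $i$, the operators $A_{n,i}P_n$ converge to $C_i$ in \SOT\ and have norm at most $(1+\|C_i\|)/2$. By (C),
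\begin{equation*}
f_n(A_{n,i})P_n=f_n(A_{n,i}P_n)P_n\to f(C_i)\quad\text{in }\SOT.
\end{equation*}
Hence $f\in\F$ by \eqref{Test}. Since $P_nR_nP_n\to R$ in \WOT, the case $i=0$ gives $R=f(T)$. So $R$ is a limit of operators $q(T)$ with $q\in\F_0$. But $(T,R)$ satisfies \eqref{Bad1}, being a limit of the pairs $(T_n,R_n)$. This contradiction shows that $\mathcal{N}_\delta$ is nowhere dense.

Now let $T$ lie in the co-meager set $\G\setminus\bigcup_{k\ge1}\mathcal{N}_{1/k}$. Every contraction $R\in\{T\}'$ is the \WOT-limit of a sequence $q_j(T)$ with $q_j\in\F_0$. A subsequence of $(q_j)$ converges to some $f\in\F$, and Lemma \ref{Calculus} gives $R=f(T)$. The reverse inclusion holds for every $T\in\G$.
\end{Proof}

For part $(ii)$ of the theorem, simple spectrum is not enough, because a non-constant function may take the same value at two eigenvalues. We therefore attach to the eigenvalues small quasinilpotent operators that remain distinguishable after any non-constant function is applied.

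\begin{Lemma}\label{Disjoint}
Let $d\ge1$ and $0<\eta\le1/2$. There are quasinilpotent operators $N_1,\dots,N_d$ on $\ell_p$ of norm at most $\eta$ with the following property. If $i\neq j$, if $g,h$ are holomorphic and non-constant on a disc around $0$, and if $R\in\B(\ell_p)$ satisfies $Rg(N_i)=h(N_j)R$, then $R=0$.
\end{Lemma}

\begin{Proof}
Put $m_1=2$ and $m_{l+1}=m_l^2+1$. Define weights by $w_i(0)=\eta$ and
\begin{equation*}
w_i(k)=\begin{cases}\min_jw_j(k-1)^k&\text{if }k=m_l\text{ for some }l\equiv i\pmod d,\\ w_i(k-1)&\text{otherwise.}\end{cases}
\end{equation*}
Each $w_i$ is positive and non-increasing and tends to $0$. If $l\equiv i\pmod d$ and $j\neq i$, then $w_j$ is constant from $m_l-1$ to $m_l^2$. So for $i\neq j$,
\begin{equation}\label{Weights}
w_i(m)\le w_j(m^2)^m\quad\text{for infinitely many }m.
\end{equation}
Let $N_ie_k=w_i(k)e_{k+1}$, where $(e_k)_{k\ge0}$ is the standard basis. Then $\|N_i\|=\eta$ and $\|N_i^{2m}\|\le w_i(m)^m$, so $N_i$ is quasinilpotent.

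Let $Rg(N_i)=h(N_j)R$ with $\|R\|\le1$. After subtracting $g(0)$ from both functions, we can write $g=zg_1$ and $h=z^bh_1$ with $b\ge0$ and $h_1(0)\neq0$. Then $h_1(N_j)$ is invertible and
\begin{equation*}
N_j^{2bm}R=h_1(N_j)^{-2m}\,R\,g_1(N_i)^{2m}N_i^{2m}.
\end{equation*}
Thus $\|N_j^{2bm}R\|\le K^mw_i(m)^m$ with a constant $K$ independent of $m$.

Suppose that the $k$-th coordinate $c$ of $Rx$ is non-zero for some unit vector $x$. If $m^2\ge k+2bm$, then $\|N_j^{2bm}Rx\|\ge|c|\,w_j(m^2)^{2bm}$. For all large $m$ that satisfy \eqref{Weights} we get
\begin{equation*}
|c|^{1/m}\le Kw_j(m^2)^{m-2b}\le K2^{2b-m}.
\end{equation*}
The left side tends to $1$ and the right side to $0$. Hence $R=0$.
\end{Proof}

\begin{Lemma}\label{Rigid}
A typical $T\in\B_1(X)$ belongs to $\G$ and satisfies $\{f(T)\}'=\{T\}'$ for every non-constant $f\in\F$.
\end{Lemma}

\begin{Proof}
For $\delta>0$, let $\mathcal{M}_\delta$ be the set of $T\in\G$ for which there are $f\in\F$ and $R\in\B_1(X)$ with
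\begin{equation}\label{Bad2}
\max_{|z|\le1/2}|f(z)-f(0)|\ge\delta,\qquad Rf(T)=f(T)R,\qquad\rho(RT,TR)\ge\delta.
\end{equation}
Every $T\in\G\setminus\bigcup_{k\ge1}\mathcal{M}_{1/k}$ has the required property, so it suffices to show that $\mathcal{M}_\delta$ is nowhere dense. By Lemmas \ref{Basic} and \ref{Calculus} and the compactness of $\F\times(\B_1(X),\WOT)$, the set $\mathcal{M}_\delta$ is closed in $\G$. If it is not nowhere dense, there is therefore a strict contraction $T$ such that all strict contractions in a neighborhood of $T$ belong to $\mathcal{M}_\delta$.

Put $\epsilon_n=(1-\|T\|)/(3n)$ and choose $A_n\in\B(E_n)$ with simple spectrum and $\|A_n-T^{(n)}\|\le\epsilon_n$. For fixed $n$, let $\lambda_1,\dots,\lambda_d$ be its eigenvalues and $v_1,\dots,v_d$ corresponding eigenvectors. The space $\ell_p(E_n)$ is the topological direct sum of the $d$ copies $\ell_p(\mathbb{C}v_j)$ of $\ell_p$. The operator $\tilde A_n=A_n\oplus A_n\oplus\cdots$ acts on the $j$-th copy as $\lambda_j$. Let $B_n$ act on it as $\lambda_j+N_j$, with $N_j$ from Lemma \ref{Disjoint} and $\eta$ so small that $\|B_n-\tilde A_n\|\le\epsilon_n$. Then $T_n=\widehat B_n$ is a strict contraction, and $T_n\to T$ by Lemma \ref{Approx}.

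For large $n$ there are thus $f_n$ and $R_n$ that satisfy \eqref{Bad2} for $T_n$. By \eqref{Inter} we have $f_n(T_n)V_n=V_nf_n(B_n)$ and $W_nf_n(T_n)=f_n(B_n)W_n$. So $W_nR_nV_n$ commutes with
\begin{equation*}
f_n(B_n)=\bigoplus_{j=1}^df_n(\lambda_j+N_j).
\end{equation*}
The functions $z\mapsto f_n(\lambda_j+z)$ are non-constant near $0$. By Lemma \ref{Disjoint}, all off-diagonal blocks of $W_nR_nV_n$ in this decomposition vanish. Hence $W_nR_nV_n$ commutes with $\tilde A_n$. Since $Q\tilde A_n=A_nQ$ and $\tilde A_nJ=JA_n$, it follows from \eqref{Inter} that $P_nR_nP_n$ commutes with $A_nP_n$.

Pass to a subsequence along which $R_n\to R$ in \WOT. Then $P_nR_nP_n\to R$ in \WOT\ and $A_nP_n\to T$ in \SOTs, so $RT=TR$. This contradicts $\rho(RT,TR)=\lim_n\rho(R_nT_n,T_nR_n)\ge\delta$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{Commutant}]
Let $T$ have the typical properties from Theorem \ref{Spectrum} and Lemmas \ref{Onto} and \ref{Rigid}. For $\lambda\in\D$ there are unit vectors $y_j$ with $(T-\lambda)y_j\to0$. If $f\in\F$, then \eqref{Tail} gives
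\begin{equation*}
\limsup_{j\to\infty}\|f(T)y_j-f(\lambda)y_j\|\le3(m+1)^2|\lambda|^m+\frac{|\lambda|^m}{1-|\lambda|}
\end{equation*}
for every $m$. Letting $m\to\infty$ and scaling, we obtain
\begin{equation}\label{Mapping}
f(\D)\subset\sigma(f(T))\qquad(f\in H^\infty_X).
\end{equation}
In particular, the homomorphism $f\mapsto f(T)$ is injective. By Lemma \ref{Onto} it maps the unit ball of $H^\infty_X$ onto the unit ball of $\{T\}'$, so it is an isometric isomorphism. The approximation by polynomials is part of its construction. This proves $(i)$.

A non-scalar $R\in\{T\}'$ is a multiple of $f(T)$ for some non-constant $f\in\F$, so $(ii)$ follows from Lemma \ref{Rigid}.

If $f(T)$ is compact, then $f(\D)$ is countable by \eqref{Mapping}, and $f$ is constant. Since $X$ is infinite dimensional, $f=0$. This proves $(iii)$. The statement for $p\neq2$ follows from Theorem \ref{Similar}.
\end{Proof}

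Attaching a shift to a finite matrix to obtain holomorphic families of eigenvectors, as in Lemma \ref{Shift}, is a technique used in \cite{GMM0} and \cite{GM}. Part $(i)$ may be compared with King's weak closure theorem for rank one transformations \cite{K}. A Hilbert space operator with property $(ii)$ was constructed by Ambrozie, Bra\v{c}i\v{c}, Kuzma and M\"uller \cite{ABKM}. Earlier, Hadwin, Nordgren, Radjavi and Rosenthal \cite{HNRR} had found an operator that violates the hypothesis of Lomonosov's theorem, that is, no non-scalar operator in its commutant commutes with a non-zero compact operator. By Theorem \ref{Commutant}, both phenomena are typical.

Recall that a closed subspace is \textit{hyperinvariant} for $T$ if it is invariant under all of $\{T\}'$.

\begin{Corollary}
A typical $T\in\B_1(X)$ has the following properties.
\begin{enumerate}[(i)]
\item Every closed $T$-invariant subspace is hyperinvariant.
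\item If $T=R_0,R_1,\dots,R_k$ are non-scalar operators and each commutes with the next, then $R_k$ commutes with no non-zero compact operator.
\item If $X$ is a Hilbert space and $p=2$, then $\{T\}'=\{f(T);\ f\in H^\infty(\D)\}$, and $T$ has a non-trivial hyperinvariant subspace.
\end{enumerate}
\end{Corollary}

\begin{Proof}
Part $(i)$ holds because every element of $\{T\}'$ is a strong limit of polynomials in $T$. In $(ii)$, Theorem \ref{Commutant} and induction give $\{R_k\}'=\{T\}'$, and this algebra contains no non-zero compact operator. In $(iii)$, the description of the commutant follows from Theorem \ref{Commutant} and von Neumann's inequality. By the theorem of Brown, Chevreau and Pearcy \cite{BCP}, a Hilbert space contraction whose spectrum contains the unit circle has a non-trivial closed invariant subspace. As observed in \cite{GMM1}, this applies to a typical $T$, since $\sigma(T)=\overline\D$. By $(i)$, the subspace is hyperinvariant.
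\end{Proof}

\end{document}
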